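\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vre}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\operatorname{Id}}

\title[The zero--one law for twisted recurrence]{A Short Proof of the Zero--One Law for Recurrence under Lipschitz Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a class of expanding systems with an Ahlfors $\delta$-regular invariant measure, Kleinbock and Zheng showed that the set of $x$ with $d\big(T^nx,f(x)\big)<\psi(n)$ infinitely often, where $f$ is piecewise Lipschitz, is null exactly when $\sum\psi(n)^\delta$ converges. We give a short proof in which one covering estimate yields both the convergence part and quasi-independence. The proof uses neither bounded distortion nor conformality, and in the divergence case it gives full measure for every piecewise Lipschitz $f$.
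\end{abstract}

\maketitle

\section{Introduction}

Fix a compact metric space $(X,d)$, a Borel probability measure $\mu$ on $X$, and a measurable map $T:X\to X$ preserving $\mu$. By Poincar\'e's theorem, almost every orbit comes back arbitrarily close to its initial point. Boshernitzan \cite{Bo} attached a rate to this statement: if $X$ is null for the $\alpha$-dimensional Hausdorff measure, then $\liminf_n n^{1/\alpha}d(T^nx,x)=0$ almost everywhere. For many expanding systems the exact rate is now known, in the form of a series test deciding whether $d(T^nx,x)<\psi(n)$ holds infinitely often for almost all or for almost no $x$; see \cite{CWW,BF,HLSW}. Such tests have a longer history in the \textsl{shrinking target problem}, where the orbit has to approach a point chosen in advance \cite{Ph,CK,FMP}. The two subjects are compared in the survey \cite{HLV}.

Kleinbock and Zheng \cite{KZ} treated both problems at once by letting the target be a function of the initial point. Given $f:X\to X$ and $\psi:\N\to\R^+$, put
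\[
A_n:=\big\{x\in X: d\big(T^nx,f(x)\big)<\psi(n)\big\},\qquad R_T^f(\psi):=\limsup_{n\to\infty}A_n .
\]
The \textsl{twist} $f=\Id_X$ gives recurrence, and a constant twist gives shrinking targets. Our purpose is to give a simpler proof of their theorem on the measure of $R_T^f(\psi)$.

\smallskip

We begin with the hypotheses, which \cite{KZ} adapts from the work of Hussain, Li, Simmons and Wang \cite{HLSW}. We are given a finite or countable family $\{X_i\}$ of disjoint open sets whose union has full measure, and on each of which $T$ is continuous and injective. The nonempty sets of the form
\[
X_{i_1}\cap T^{-1}X_{i_2}\cap\dots\cap T^{-(m-1)}X_{i_m}
\]
are the \textsl{cylinders of order $m$}. They form a countable family $\cF_m$ of open sets covering almost all of $X$. The least expansion of $T^m$ on $J\in\cF_m$ is
\[
K_J:=\inf_{x,y\in J,\ x\ne y}\frac{d(T^mx,T^my)}{d(x,y)} .
\]
Writing $B(x,r)$ for the open ball, we assume the following.

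\begin{itemize}
\item \underline{Ahlfors regularity}: for some $\delta,\eta_1,\eta_2,r_0>0$,
\begin{equation}\label{ar}
\eta_1r^\delta\le\mu\big(B(x,r)\big)\le\eta_2r^\delta\qquad(x\in X,\ 0<r<r_0).
\end{equation}
\item \underline{Uniform mixing}: there are $a_n>0$ with $\sum_na_n<\infty$ such that, whenever $E,F$ are balls and $n\ge1$,
\begin{equation}\label{mix}
\big|\mu(E\cap T^{-n}F)-\mu(E)\mu(F)\big|\le a_n\mu(F).
\end{equation}
\item \underline{Expansion}:
\begin{gather}
\lim_{m\to\infty}\ \inf_{J\in\cF_m}K_J=\infty,\label{exp}\\
\sup_{m\in\N}\sum_{J\in\cF_m}K_J^{-\delta}<\infty.\label{sum}
\end{gather}
\end{itemize}
By \eqref{ar} there are no isolated points, so each $K_J$ is finite. Two more conditions are imposed in \cite{KZ}, with constants independent of $m$ and $J\in\cF_m$. \textsl{Bounded distortion} asks that, for fixed $x\in J$, the quotients in the definition of $K_J$ be comparable to each other. \textsl{Conformality} asks that $T^m$ map any ball $B(x,r)\subset J$ onto a set lying between two balls with center $T^mx$ and radii comparable to $K_Jr$.

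As for the twist, $f$ is called \textsl{piecewise Lipschitz} if almost all of $X$ is covered by countably many measurable sets $Y_i$, on each of which $f$ agrees with a Lipschitz map $f_i:X\to X$. The main theorem of \cite{KZ} reads as follows.

\begin{theorem}[{\cite[Theorem 1.3]{KZ}}]\label{thmKZ}
Assume \eqref{ar}--\eqref{sum}, bounded distortion and conformality. Let $f$ be piecewise Lipschitz and let $\psi(n)\to0$. Then $\mu\big(R_T^f(\psi)\big)=0$ if and only if $\sum_n\psi(n)^\delta<\infty$.
\end{theorem}

Kleinbock and Zheng expected the measure to be full in the divergence case. They proved this, by three separate arguments, when $f$ commutes with $T$, when the partition $\{X_i\}$ is pseudo-Markov, and for $\beta$-transformations \cite[Theorems 1.4--1.6]{KZ}. The last case is originally due to L\"u, Wang and Wu \cite{LWW}. Our proof of Theorem \ref{thmKZ} gives full measure in general, so we state the result in that form.

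\begin{theorem}\label{main}
Assume \eqref{ar}--\eqref{sum}. Let $f:X\to X$ be piecewise Lipschitz and let $\psi:\N\to\R^+$ tend to $0$. Then
\[
\mu\big(R_T^f(\psi)\big)=
\begin{cases}
0&\text{if }\sum_{n}\psi(n)^\delta<\infty,\\
1&\text{if }\sum_{n}\psi(n)^\delta=\infty.
\end{cases}
\]
\end{theorem}

Distortion and conformality assumptions have been avoided before in other settings. Zheng \cite{Zh}, building on \cite{KKP}, treats piecewise monotone Lipschitz twists for interval maps with exponential decay of correlations, under a stronger divergence condition. He and Liao \cite{HL} treat $f=\Id_X$ for exponentially mixing piecewise expanding maps of a cube. Neither result contains Theorem \ref{thmKZ}.

\smallskip

Like the proofs in \cite{HLSW,KZ}, ours is a second moment argument, and we take two observations from those papers. On a ball of radius about $\psi(n)$ the twist can be replaced by a constant, and the part of $A_m$ lying in one cylinder of order $m$ has small diameter. The simplification comes from two changes.

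The first concerns $\mu(A_m\cap A_n)$. In \cite{HLSW,KZ} the set $J\cap A_m$ is enclosed in a ball, which is then either pushed forward by $T^m$ or subdivided, according to its size. The push-forward is where distortion and conformality are used. We instead substitute $z=T^mx$ at the outset and \textsl{allow the twist to change}. If $g$ is the inverse of $T^m|_J$, then $x\in A_n$ says that $z$ returns at time $n-m$ under the twist $f\circ g$. The lemma that bounds $\mu(A_n)$ therefore bounds $\mu(A_m\cap A_n)$ as well. There are no cases, and all we need to know about $g$ is its Lipschitz constant.

The second change is to apply the Cauchy--Schwarz inequality on a thin shell around a compact set of non-returning points. This is no longer than the usual proof of positive measure, and it replaces the ergodicity argument, the local correlation estimates, the density theorem and the combinatorics of $\beta$-expansions used for full measure in \cite[\S\S5, 6, 8]{KZ}. The underlying principle, that global quasi-independence gives full measure for sets that are well spread out, is known in metric number theory; compare \cite[Proposition 8]{MR}, \cite[\S2]{BHV} and \cite[\S8]{BDV}. We prove what we need of it directly. Beyond basic measure theory, the only result quoted in the proof is the $5r$-covering lemma.

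\smallskip

Section \ref{conv} contains the covering estimate and the convergence part. Quasi-independence is deduced from the same estimate in \S\ref{quasi}, and the proof of Theorem \ref{main} is finished in \S\ref{pf}. Two examples are given in \S\ref{ex}.

\section{The convergence part}\label{conv}

Since $R_T^f(\psi)\cap Y_i=R_T^{f_i}(\psi)\cap Y_i$, it suffices to prove Theorem \ref{main} for each $f_i$. So from now on $f$ is $p$-Lipschitz, with $p\ge1$. After changing finitely many values of $\psi$ we may also assume $\psi\le1$. Put
\[
b_n:=\psi(n)^\delta,\qquad a_0:=1 .
\]
With this choice \eqref{mix} holds trivially for $n=0$.

We write $u\lesssim v$ if $u\le Cv$ with $C$ depending only on $p$ and on the system, and $u\asymp v$ if $u\lesssim v\lesssim u$. By \eqref{ar}, $\mu\big(B(x,r)\big)\lesssim r^\delta$ for all $r>0$, and $\mu\big(B(x,r)\big)\asymp r^\delta$ for $r\le1$. For an arbitrary $S\subset X$, $\mu(S)$ denotes the outer measure, which is the infimum of $\mu(U)$ over open $U\supset S$.

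A \textsl{$\rho$-net} of $S$ is a maximal subset $P\subset S$ whose points are at mutual distance at least $\rho$. The balls $B(y,\rho)$, $y\in P$, cover $S$, and the balls $B(y,\rho/2)$ are disjoint. If $\diam S\le r$ and $\rho\le\min(r,1)$, the latter balls lie in one ball of radius $2r$, so comparing measures gives
\begin{equation}\label{net}
\mu(S)\lesssim\rho^\delta\,\#P\lesssim r^\delta .
\end{equation}

\begin{lemma}\label{cover}
Let $k\ge0$, $r>0$ and $0<s\le1$. Suppose that $S\subset X$ has diameter at most $r$, that $h:S\to X$ is $p$-Lipschitz, and that $d\big(T^kz,h(z)\big)<s$ for all $z\in S$. Then
\[
\mu(S)\lesssim r^\delta s^\delta+a_k(r^\delta+s^\delta).
\]
\end{lemma}

\begin{proof}
Let $\rho=\min(r,s)$ and let $P$ be a $\rho$-net of $S$. If $y\in P$ and $z\in S\cap B(y,\rho)$, then $d\big(T^kz,h(y)\big)<s+p\rho\le2ps$. Hence, by \eqref{mix} and \eqref{net},
\begin{align*}
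\mu(S)&\le\sum_{y\in P}\mu\Big(B(y,\rho)\cap T^{-k}B\big(h(y),2ps\big)\Big)\\
&\lesssim(r/\rho)^\delta(\rho^\delta+a_k)s^\delta=r^\delta s^\delta+a_k\max(r,s)^\delta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, the convergence part]
Apply Lemma \ref{cover} with $S=A_n$, $h=f$, $k=n$, $r=\diam X$ and $s=\psi(n)$. It gives $\mu(A_n)\lesssim b_n+a_n$. If $\sum b_n<\infty$, then $\limsup A_n$ is null by the Borel--Cantelli lemma.
\end{proof}

\section{A quasi-independence estimate}\label{quasi}

We recall the standard fact that an Ahlfors regular measure behaves under Lipschitz maps as Hausdorff measure does.

\begin{lemma}\label{lip}
If $S\subset X$, $L>0$ and $g:S\to X$ is $L$-Lipschitz, then $\mu\big(g(S)\big)\lesssim L^\delta\mu(S)$.
\end{lemma}

\begin{proof}
The $5r$-covering lemma \cite[Theorem 1.2]{He} says that a family of balls of bounded radii has a disjoint subfamily whose fivefold enlargements cover the union of the family. Given an open $U\supset S$, apply it to the balls $B(z,t)\subset U$ with $z\in S$ and $t\le1$. We get countably many disjoint balls $B(z_j,t_j)\subset U$ such that the balls $B\big(g(z_j),5Lt_j\big)$ cover $g(S)$. Thus $\mu\big(g(S)\big)\lesssim L^\delta\sum_jt_j^\delta\lesssim L^\delta\mu(U)$. Now take the infimum over $U$.
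\end{proof}

Using \eqref{exp}, fix $m_0$ such that $K_J\ge2p$ for all $J\in\cF_m$ with $m\ge m_0$.

\begin{proposition}\label{pairs}
If $n\ge m\ge m_0$, then
\[
\mu(A_m\cap A_n)\lesssim b_mb_n+a_{n-m}(b_m+b_n).
\]
\end{proposition}

\begin{proof}
Fix $J\in\cF_m$, put $S=T^m(J\cap A_m\cap A_n)$, and let $g:S\to J$ be the restriction to $S$ of the inverse of $T^m|_J$. Then $g$ is $K_J^{-1}$-Lipschitz, so $h=f\circ g$ is $\frac12$-Lipschitz. For $z\in S$, the conditions $g(z)\in A_m$ and $g(z)\in A_n$ read
\[
d\big(z,h(z)\big)<\psi(m)\qquad\text{and}\qquad d\big(T^{n-m}z,h(z)\big)<\psi(n).
\]
The first gives $d(z,z')\le2\psi(m)+\frac12d(z,z')$ for $z,z'\in S$, so $\diam S\le4\psi(m)$. By the second, Lemma \ref{cover} applies to $S$ with $k=n-m$, $r=4\psi(m)$ and $s=\psi(n)$. Since $J\cap A_m\cap A_n=g(S)$, Lemmas \ref{lip} and \ref{cover} yield
\[
\mu(J\cap A_m\cap A_n)\lesssim K_J^{-\delta}\mu(S)\lesssim K_J^{-\delta}\big(b_mb_n+a_{n-m}(b_m+b_n)\big).
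\]
Sum over $J\in\cF_m$ and use \eqref{sum}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

It remains to treat the divergence case. We first bound from below the measure of $A_n$ near a given set. For $G\subset X$ write $G_\vre=\bigcup_{y\in G}B(y,\vre)$.

\begin{lemma}\label{lower}
If $G\subset X$ and $\psi(n)\le\vre$, then $\mu(G)\,b_n\lesssim\mu(G_\vre\cap A_n)+a_n$.
\end{lemma}

\begin{proof}
Let $\rho=\psi(n)/p$ and let $P$ be a $\rho$-net of $G$. For $y\in P$ put $E_y=B(y,\rho/2)$ and $F_y=B\big(f(y),\psi(n)/2\big)$. Since $f(E_y)\subset F_y$, the sets $E_y\cap T^{-n}F_y$ lie in $G_\vre\cap A_n$. They are disjoint, so \eqref{mix} gives
\[
\sum_{y\in P}\mu(E_y)\mu(F_y)\le\mu(G_\vre\cap A_n)+a_n\sum_{y\in P}\mu(F_y).
\]
Here $\mu(E_y)\asymp\mu(F_y)\asymp b_n$, and $\mu(G)\lesssim b_n\,\#P\lesssim1$ by \eqref{net} with $r=1+\diam X$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, the divergence part]
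Let $\sum b_n=\infty$. The complement of $R_T^f(\psi)$ is $\bigcup_M\bigcap_{n\ge M}(X\ssm A_n)$. By inner regularity of $\mu$, it is enough to show that a compact set $G$ which meets only finitely many $A_n$ is null.

Fix $\vre>0$, and choose $M\ge m_0$ so that $G\cap A_n=\varnothing$ and $\psi(n)\le\vre$ for all $n\ge M$. Put
\[
Z_N=\sum_{n=M}^N1_{A_n},\qquad\sigma_N=\sum_{n=M}^Nb_n .
\]
Since $\sum a_k<\infty$, Proposition \ref{pairs} gives $\int Z_N^2\,d\mu\lesssim\sigma_N^2+\sigma_N$. Now sum Lemma \ref{lower} over $M\le n\le N$, note that $Z_N$ vanishes on $G$, and apply the Cauchy--Schwarz inequality:
\[
\mu(G)\,\sigma_N\lesssim1+\int_{G_\vre\ssm G}Z_N\,d\mu\lesssim1+\mu(G_\vre\ssm G)^{1/2}\big(\sigma_N^2+\sigma_N\big)^{1/2}.
\]
Dividing by $\sigma_N$ and letting $N\to\infty$, we obtain
\[
\mu(G)\lesssim\mu(G_\vre\ssm G)^{1/2},
\]
with a constant independent of $\vre$. As $G$ is closed, the sets $G_\vre\ssm G$ decrease to the empty set when $\vre\to0$. Hence $\mu(G)=0$.
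\end{proof}

This completes the proof of Theorem \ref{main}, and with it that of Theorem \ref{thmKZ}.

\begin{remark}
A few more lines remove hypothesis \eqref{exp} as well. Let $W_m$ be the union of those $J\in\cF_m$ for which $K_J<2p$. By \eqref{sum}, the number of such $J$ is $\lesssim1$, and each satisfies $K_J^{-1}\lesssim1$. Fix one of them, and let $P$ be a $\rho$-net of $X$ with $\rho$ small. For $y\in P$ the set $J\cap T^{-m}B(y,\rho)$ lies in a ball of radius $\lesssim\rho$, so by \eqref{mix} its measure is $\lesssim(\rho^\delta+a_m)\rho^\delta$. Summing over $y$ and letting $\rho\to0$ gives $\mu(J)\lesssim a_m$, whence $\mu(W_m)\lesssim a_m$. Lemma \ref{lower} therefore remains true with $A_n\ssm W_n$ in place of $A_n$. So does Proposition \ref{pairs}, now with $m_0=1$, because only cylinders with $K_J\ge2p$ contribute. The proof above then shows that $\limsup(A_n\ssm W_n)$ has full measure. The convergence part did not use \eqref{exp}.
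\end{remark}

\section{Examples}\label{ex}

We recall from \cite[\S3]{HLSW} why the hypotheses hold for two classical maps of $[0,1]$. In both cases the invariant measure has a density bounded away from $0$ and $\infty$, so \eqref{ar} holds with $\delta=1$, and \eqref{mix} is due to Philipp \cite{Ph}.

\begin{itemize}
\item Let $Tx=\beta x\bmod1$, where $\beta>1$, with its absolutely continuous invariant probability measure. Every cylinder of order $m$ has $K_J=\beta^m$, and there are at most $\beta^{m+1}/(\beta-1)$ of them \cite{Re}. This gives \eqref{exp} and \eqref{sum}.
\smallskip
\item Let $Tx=1/x\bmod1$, with the Gauss measure. If $q_m\ge m$ is the denominator of the $m$th convergent of the points of $J\in\cF_m$, then $K_J\ge q_m^2$, while $J$ has length at least $1/(2q_m^2)$. Hence \eqref{exp} holds and $\sum_{J\in\cF_m}K_J^{-1}\le2$.
\end{itemize}

For either map, any piecewise Lipschitz $f$ and any $\psi$ tending to $0$, Theorem \ref{main} shows that $R_T^f(\psi)$ has Lebesgue measure $0$ or $1$ according as $\sum\psi(n)$ converges or diverges. In particular we recover \cite[Theorem 1.6]{KZ}, the law for $\beta$-transformations first proved in \cite{LWW}, without any analysis of full cylinders.

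\end{document}
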